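\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{nota}[theo]{\sc Notation}
\newenvironment{demo}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\DR}{\operatorname{DR}}

\begin{document}

\begin{center}
{\bf A short proof of Torrelli's criterion for the\\
intersection homology $\cD$-Module of a complete intersection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}.
T.~Torrelli proved that the intersection homology $\cD$-Module of a complete
intersection is the whole local cohomology module exactly when a certain
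Bernstein polynomial has no negative integral root. We give a short proof,
which treats all codimensions together. Both conditions are read on the
action of $s+1$ on a single $\cD[s]$-module, and their equivalence reduces to
the fact that a nilpotent endomorphism of a nonzero module is not surjective.

\section{Introduction}

We work near a point $x$ of a complex manifold $X$ of dimension $n$, with
local coordinates $x_1,\ldots,x_n$. We write $\cO=\cO_{X,x}$,
$\cD=\cD_{X,x}$ and $\partial_i=\partial/\partial x_i$. For a closed analytic
subspace $Y$ of pure codimension $q\geq1$, consider the $\cD_X$-submodules of
the local algebraic cohomology sheaf $H^q_{[Y]}(\cO_X)$ which are equal to it
generically along $Y$. The least of them is the intersection homology
$\cD_X$-Module $\cL(Y,X)$ of Brylinski and Kashiwara \cite{BrK}. In
\cite{To}, T.~Torrelli determined the complete intersections for which
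$\cL(Y,X)=H^q_{[Y]}(\cO_X)$. The purpose of this note is to simplify the proof
of his result.

\medskip

We start, as he does, from the known generators of $\cL(Y,X)$. Suppose that
the germ $(Y,x)$ is the zero set of $g=(g_1,\ldots,g_q)$; these equations need
not be reduced. Then $H^q_{[Y]}(\cO_X)_x$ is the module
$$\cR_g=\cO[1/g_1\cdots g_q]\Big/\sum_{i=1}^q\cO[1/g_1\cdots\widehat{g_i}\cdots g_q].$$
Let $\delta_g\in\cR_g$ be the class of $1/g_1\cdots g_q$, and let
$\cJ_g\subset\cO$ be the ideal of $q\times q$ minors of the Jacobian matrix
of $g$.

\begin{theo}[Barlet--Kashiwara \cite{BK}; see also \cite{Br}]\label{BK}
The stalk $\cL(Y,X)_x$ is the submodule $\cL_g=\cD\cJ_g\delta_g$ of $\cR_g$.
\end{theo}

This is the local form of the statement that the fundamental class
$\delta_g\,dg_1\wedge\cdots\wedge dg_q$ has its coefficients in $\cL(Y,X)$.
These coefficients generate $H^q_{[Y]}(\cO_X)$ at generic points, so by
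minimality they generate $\cL(Y,X)$.

\medskip

Let $f\in\cO$ be nonzero, with $f(x)=0$. Its Bernstein polynomial $b_f(s)$ is
the monic polynomial of least degree with $b_f(s)f^s\in\cD[s]f^{s+1}$. By
Kashiwara \cite{K1}, it exists and its roots are negative rational numbers.
The reduced Bernstein polynomial is $\tilde b_f(s)=b_f(s)/(s+1)$. Here is the
criterion for hypersurfaces.

\begin{theo}[{\cite[Theorem 1.2]{To}}]\label{hyp}
For a hypersurface $Y\subset X$ with local equation $f$ at $x\in Y$, there is
equivalence between:
\begin{enumerate}
\item $\cL(Y,X)_x=H^1_{[Y]}(\cO_X)_x$;
\item no integer is a root of $\tilde b_f(s)$;
\item at every singular point $y$ of $Y$ close enough to $x$, the monodromy on
the reduced cohomology of the Milnor fiber of $f$ does not have the
eigenvalue~$1$.
\end{enumerate}
\end{theo}

In codimension $p+1$, one equation is singled out:
$g=(h,f)=(h_1,\ldots,h_p,f)$. We allow $p=0$, with the convention $\cR_h=\cO$
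and $\delta_h=1$.

\begin{nota}
We write $b'_f(h,s)$ for the monic generator of the ideal
$$\{\,c(s)\in\bC[s]\ :\ c(s)\delta_hf^s\in\cD[s](\cJ_{h,f},f)\delta_hf^s\,\}.$$
\end{nota}

This ideal is nonzero. Indeed, by Kashiwara \cite{K2}, the module $\cR_h$ is
holonomic, and every section $m$ of a holonomic module satisfies
$b(s)mf^s\in\cD[s]mf^{s+1}$ for some nonzero $b(s)\in\bC[s]$. The main theorem
of \cite{To} is the following.

\begin{theo}[{\cite[Theorem 1.10]{To}}]\label{main}
Let $Y\subset X$ have pure codimension $p+1\geq1$ and be, near $x\in Y$, the
zero set of $(h,f)=(h_1,\ldots,h_p,f)$. If $\cD\delta_h=\cR_h$, there is
equivalence between:
\begin{enumerate}
\item $\cL(Y,X)_x=H^{p+1}_{[Y]}(\cO_X)_x$;
\item none of the integers $-1,-2,-3,\ldots$ is a root of $b'_f(h,s)$.
\end{enumerate}
\end{theo}

The hypothesis $\cD\delta_h=\cR_h$ is automatic for $p=0$. For $p\geq1$, it
holds once the $h_i$ are replaced by high enough powers, because the
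finitely generated $\cD$-module $\cR_h$ is the increasing union of the
submodules $\cD\delta_{(h_1^m,\ldots,h_p^m)}$.

\medskip

The hard implication is $1\Rightarrow2$, and Torrelli proves it in two stages.
To exclude the integral roots below $-1$, he extends a criterion of Kashiwara
and Bj\"ork \cite[Proposition 4.2]{To}. This requires the injectivity of the
specialization map on $\cD[s]mf^s/(s+\ell)\cD[s]mf^s$, a diagram chase, and
the holonomicity of $\cD[s]mf^s/\cD[s]mf^{s+1}$. To exclude the root $-1$, he
then compares the annihilators of $\delta_hf^{-1}$ and $\delta_hf^s$, by a
method of Walther \cite[Lemma 1.3]{Wa} (see also \cite[Proposition 8.2]{AJN}).

We know of no other proof of Theorem \ref{main}. For algebraic hypersurfaces,
the equivalence $1\Leftrightarrow2$ is also a case of a theorem of Dirks and
Perlman \cite[Theorem 4.1]{DP}, proved with the microlocal $V$-filtration and
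mixed Hodge modules. The closely related work of L\H{o}rincz and Yang
\cite{LY} describes the weight filtration of a localization by functional
equations modulo powers of $s+\alpha$.

Our proof uses neither of Torrelli's two stages, and no filtration. We
specialize $s$ in the module $\cR_h[1/f,s]f^s$, where the kernel is evident,
and not in its submodule $\cD[s]\delta_hf^s$. One argument then excludes all
the negative integers. Beyond Theorem \ref{BK} and the existence of
$b'_f(h,s)$, which are also the starting point of \cite{To}, the proof of
Theorem \ref{main} needs only the Leibniz rule and divisibility in $\bC[s]$.

The tools themselves are old. Lemmas \ref{union} and \ref{incl} are
elementary computations which also occur in \cite{To}, and Lemma \ref{red}
goes back to Malgrange \cite{Mal}; we prove all three. Bounding the order of
a zero by iterating the functional equation is Bernstein's device. In forms
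close to ours, it appears in \cite[\S1.1]{LY} and in the note of Beilinson and
Gaitsgory \cite{BG}, who also use Nakayama's lemma in the variable $s$. What
we add is the observation that this bound, applied to one suitable quotient,
yields the whole of Theorem \ref{main}.

\medskip

Parts \ref{module} and \ref{poly} contain the preparatory computations. The
theorems are proved in part \ref{proofs}, and part \ref{remarks} comments on
the argument.

\section{The $\cD[s]$-module associated with $\cR_h$ and $f$}\label{module}

In parts \ref{module}, \ref{poly} and \ref{proofs} we keep the hypotheses of
Theorem \ref{main}, and we abbreviate $\delta=\delta_h$ and
$b'(s)=b'_f(h,s)$. Set
$$\cE=\cR_h[1/f,s]f^s,\qquad \cN=\cD[s](\cJ_{h,f},f)\delta f^s\subset\cE .$$
An element of $\cE$ is written $u(s)f^s$, where $u(s)$ is a polynomial with
coefficients in $\cR_h[1/f]$, and
$\partial_i(uf^s)=(\partial_iu+sf'_{x_i}u/f)f^s$. The shift
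$$t:\cE\longrightarrow\cE,\qquad u(s)f^s\longmapsto u(s+1)f^{s+1}$$
is a $\cD$-linear bijection, and $t\,c(s)=c(s+1)\,t$ for $c(s)\in\bC[s]$.

\begin{lemm}\label{union}
The module $\cE$ is the increasing union of the submodules
$\cD[s]\delta f^{s-k}$, $k\geq0$.
\end{lemm}

\begin{demo}
Let $\cE'$ be this union. The elements $m\in\cR_h$ such that
$mf^{s-k}\in\cE'$ for all $k\geq0$ form an $\cO$-module containing $\delta$.
It is stable under each $\partial_i$, since
$$(\partial_im)f^{s-k}=\partial_i(mf^{s-k})-(s-k)f'_{x_i}mf^{s-k-1}.$$
So it is equal to $\cD\delta=\cR_h$, and $\cE'=\cE$.
\end{demo}

\begin{lemm}\label{quot}
We have $\cE/(\cN+(s+1)\cE)\cong\cR_{h,f}/\cL_{h,f}$.
\end{lemm}

\begin{demo}
The $\cD$-linear map $\cE\to\cR_h[1/f]$, $u(s)f^s\mapsto u(-1)f^{-1}$, is
onto with kernel $(s+1)\cE$. It sends $\cN$ onto
$\cD\cJ_{h,f}\delta f^{-1}+\cD\delta$. As $\cD\delta$ is the image of $\cR_h$,
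the quotient $\cR_h[1/f]/\cD\delta$ is $\cR_{h,f}$, and the class of
$\delta f^{-1}$ in it is $\delta_{h,f}$.
\end{demo}

\section{The polynomials $b'_f(h,s)$ and $\tilde b_f(s)$}\label{poly}

The first lemma shows that $(s+1)b'(s)$ satisfies an ordinary functional
equation.

\begin{lemm}\label{incl}
We have $t\cN\subset\cN$ and $(s+1)\cN\subset\cD[s]\delta f^{s+1}$.
\end{lemm}

\begin{demo}
From $\cN\subset\cD[s]\delta f^s$ we get
$t\cN\subset\cD[s]\delta f^{s+1}\subset\cN$. Next, choose $p+1$ of the
coordinates, and let $\Delta(a)$ be the Jacobian determinant of
$(h_1,\ldots,h_p,a)$ with respect to them. Then $\Delta$ is a vector field
which kills every $h_i$, hence also $\delta$. Therefore
$$(s+1)\Delta(f)\,\delta f^s=\Delta(\delta f^{s+1}).$$
The second inclusion follows, since the $\Delta(f)$ generate $\cJ_{h,f}$.
\end{demo}

The second lemma is needed only for Theorem \ref{hyp}.

\begin{lemm}\label{red}
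If $p=0$, then $b'(s)=\tilde b_f(s)$.
\end{lemm}

\begin{demo}
By Lemma \ref{incl}, $b_f(s)$ divides $(s+1)b'(s)$. Conversely, write the
operator in the functional equation of $b_f(s)$ as
$a(s)+\sum_iP_i(s)\partial_i$ with $a(s)\in\cO[s]$. Then
$$b_f(s)f^s=a(s)f^{s+1}+(s+1)\sum_iP_i(s)\,f'_{x_i}f^s .$$
At $s=-1$ this gives $b_f(-1)=a(-1)f$. As $f(x)=0$, we get $b_f(-1)=0$ and
then $a(-1)=0$. Dividing the equation by $s+1$, we obtain
$\tilde b_f(s)f^s\in\cN$, so $b'(s)$ divides $\tilde b_f(s)$.
\end{demo}

\section{The proofs}\label{proofs}

\begin{demo}[Proof of Theorem \ref{main}]
By Theorem \ref{BK} and Lemma \ref{quot}, condition 1 says that $s+1$ acts
surjectively on $\cE/\cN$. Condition 2 says that $\mu=0$, where $\mu$ is the
number of roots of $b'(s)$ in $\{-1,-2,\ldots\}$, counted with multiplicity.
We claim:
\begin{equation}\label{key}
\begin{array}{c}
\text{\it every element of $\cE/\cN$ is killed by $(s+1)^\mu c(s)$,}\\
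\text{\it for some $c(s)\in\bC[s]$ with $c(-1)\neq0$.}
\end{array}
\end{equation}
Indeed, $(s+1)b'(s)\delta f^s\in\cD[s]\delta f^{s+1}$ by Lemma \ref{incl}.
Applying $t^{-j}$, we get
$$(s+1-j)\,b'(s-j)\,\delta f^{s-j}\in\cD[s]\delta f^{s-j+1}.$$
Use this for $j=k,\ldots,1$, and then use $b'(s)\delta f^s\in\cN$. We find that
$$b'(s)\prod_{j=1}^k(s+1-j)\,b'(s-j)$$
sends $\cD[s]\delta f^{s-k}$ into $\cN$. The order of this polynomial at $-1$
is the sum of the multiplicities of $-1,\ldots,-1-k$ as roots of $b'(s)$,
which is at most $\mu$. So \eqref{key} follows from Lemma \ref{union}.

\smallskip

$2\Rightarrow1$. If $\mu=0$, each element of $\cE/\cN$ is killed by a
polynomial prime to $s+1$. It is therefore divisible by $s+1$.

\smallskip

$1\Rightarrow2$. If $s+1$ is surjective on $\cE/\cN$, so is $(s+1)^\mu$. Given
$k\geq0$, write the class of $\delta f^{s-k}$ as $(s+1)^\mu u$, and apply
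\eqref{key} to $u$. This gives
$$c(s)\,\delta f^{s-k}\in\cN\qquad\text{with }c(-1)\neq0 .$$
Applying $t^k$, we get $c(s+k)\,\delta f^s\in t^k\cN\subset\cN$. Thus $b'(s)$
divides $c(s+k)$, and $b'(-1-k)\neq0$.
\end{demo}

\begin{demo}[Proof of $1\Leftrightarrow2$ in Theorem \ref{hyp}]
This is the case $p=0$ of Theorem \ref{main}, by Lemma \ref{red} and the
negativity of the roots of $b_f(s)$.
\end{demo}

There remains the topological condition 3. In \cite{To} it is linked to
condition 2 by quoting Saito's theorem on the microlocal $b$-function
\cite{Sa}. One can avoid that theorem by linking it to condition 1 through the
Wang sequence. This idea is due to Milnor for isolated singularities
\cite[\S8]{Mi}; for the general case see Massey \cite{Ma1}, and \cite{Ma2} for
a finer result. We claim no novelty here, and give the argument so that the
proof of Theorem \ref{hyp} is complete.

Put $\cR=H^1_{[Y]}(\cO_X)$, $\cL=\cL(Y,X)$ and
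$\DR({\mathcal M})=(\Omega_X^\bullet\otimes{\mathcal M})[n]$. For $y\in Y$,
let $U_y$ be the complement of $Y$ in a small ball centered at $y$. We use
three standard facts.
\begin{itemize}
\item[(a)] The space $U_y$ is homotopy equivalent to a bundle over the circle,
whose fiber is the Milnor fiber $F_y$, and $H^*(F_y,\bC)$ has finite dimension
\cite{Mi}.
\item[(b)] We have $\DR(\cR)\cong R\Gamma_Y\bC_X[n+1]$ by Grothendieck's
comparison theorem \cite{Gr}. So the Verdier dual of $\DR(\cR)$ is
$\bC_Y[n-1]$, and taking de Rham classes identifies $H^{k-n}(\DR(\cR))_y$ with
$\tilde H^k(U_y,\bC)$.
\item[(c)] The functor $\DR$ is faithful on regular holonomic Modules, which
include $\cR$ and $\cR/\cL$ \cite{K3}, \cite{Me}. It sends $\cL$ to the
intersection complex of $Y$ \cite{BrK}, which is self-dual \cite{GM}.
\end{itemize}

\begin{demo}[Proof of $1\Leftrightarrow3$ in Theorem \ref{hyp}]
The monodromy $T$ has finite order on $H^0(F_y)$, so
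$H^*(F_y)\cong\bC\oplus\tilde H^*(F_y)$ compatibly with $T$. By the Wang
sequence, $\dim H^*(U_y)$ is the sum of the dimensions of the kernel and
cokernel of $T-1$ on $H^*(F_y)$. Hence
$$\dim\tilde H^*(U_y)=1+2\dim\ker\big(T-1\,|\,\tilde H^*(F_y)\big).$$
Where the reduced space of $Y$ is smooth, $U_y$ has the homotopy type of a
circle. So by (b), condition 3 means that the total cohomology of
$\DR(\cR)_y$ has dimension one for all $y\in Y$ near $x$.

If condition 1 holds, then $\cL=\cR$ near $x$ by coherence. There $\DR(\cR)$
is self-dual by (c), hence isomorphic to $\bC_Y[n-1]$ by (b). This gives
condition 3.

Conversely, by Theorem \ref{BK}, the closed form $df/f$ defines a morphism of
complexes
$$\gamma:\bC_Y[n-1]\longrightarrow\DR(\cL)\longrightarrow\DR(\cR).$$
Its class in each $H^1(U_y)$ is nonzero, as one sees by integrating along a
small loop around $Y$. Under condition 3, $\gamma$ is therefore a
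quasi-isomorphism near $x$. The projection $\pi:\cR\to\cR/\cL$ satisfies
$\DR(\pi)\circ\gamma=0$, so $\DR(\pi)=0$ in the derived category. By (c),
$\pi=0$ near $x$, which is condition 1.
\end{demo}

\section{Some remarks}\label{remarks}

-- The generation criterion used in \cite{To} comes out of the same argument.
Let $m$ be a section of a holonomic module, $b(s)$ the Bernstein polynomial of
$f$ associated with $m$, and $\ell\geq1$. Take $\cE=(\cD m)[1/f,s]f^s$ and
$\cN=\cD[s]mf^{s+1}$, use the products $\prod_{j=0}^kb(s-j)$, and work at the
point $-\ell-1$ in place of $-1$. The proof of Theorem \ref{main} then shows
that $mf^{-\ell}$ generates $(\cD m)[1/f]$ if and only if $b(s)$ has no
integral root below $-\ell$.

\medskip

\noindent -- In the proof of $1\Rightarrow2$, the element $u$ may have a pole
of higher order than $\delta f^{s-k}$. This is why we need the whole module
$\cE$, and an exponent $\mu$ independent of $k$. The pole of order one cannot
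be treated in isolation: L\H{o}rincz and Yang \cite[Theorem 1.13]{LY} give a
hypersurface with $\delta_f\in\cL_f$ and $\tilde b_f(-1)=0$.

\medskip

\noindent -- The hypothesis $\cD\delta_h=\cR_h$ enters only in Lemmas
\ref{union} and \ref{quot}. Suppose merely that
$(\cD\delta_h)[1/f]=\cR_h[1/f]$. Then Lemma \ref{union} still holds, and
$\cR_{h,f}/\cL_{h,f}$ is still a quotient of $\cE/(\cN+(s+1)\cE)$. So the
implication $2\Rightarrow1$ of Theorem \ref{main} remains true. The converse
does not, as shown by $h=x_1^2+\cdots+x_4^2$ and $f=x_1$
\cite[Example 5.1]{To}.

\end{document}
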